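# The gradient of the Casimir element and Kostant's criterion for Lie superalgebras of Riemannian type

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

**0.1.** The ground field is $\mathbb C$. Throughout, $\mathfrak g_0$ is a finite dimensional Lie algebra with a non-singular invariant symmetric bilinear form, $\mathfrak v$ is a finite dimensional vector space with a non-singular alternating form, and $\nu:\mathfrak g_0\to\mathfrak{sp}(\mathfrak v)$ is any representation. Grade $\mathfrak g=\mathfrak g_0\oplus\mathfrak v$ so that $\mathfrak g_0$ is even and $\mathfrak v$ is odd. Let $B_{\mathfrak g}$ be the orthogonal sum of the two forms, and write $(a,b)$ for its values.

Following Kostant [Kos2], call $(\nu,B_{\mathfrak g})$ of *super Lie type* if the bracket of $\mathfrak g_0$ and the rule $[x,y]=\nu(x)y$, for $x\in\mathfrak g_0$ and $y\in\mathfrak v$, extend to a Lie superalgebra structure on $\mathfrak g$ that leaves $B_{\mathfrak g}$ invariant. The Lie superalgebras obtained in this way are those of *Riemannian type*.

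**0.2.** The Weyl algebra $W(\mathfrak v)$ is generated by $\mathfrak v$ with the relations $uv-vu=2(u,v)$. The ordered monomials in a symplectic basis form a basis of it [Dix, §4.6], and reordering a monomial changes it only by terms of lower degree. Hence the symmetrization map

$$u_1\cdot\ldots\cdot u_n\ \longmapsto\ \frac1{n!}\sum_\sigma u_{\sigma 1}\cdots u_{\sigma n}\tag{0.1}$$

identifies the symmetric algebra $S(\mathfrak v)$ with $W(\mathfrak v)$ as a vector space. We write $fg$ for the Weyl product and $f\cdot g$ for the commutative product. Powers are Weyl powers, although for $u\in\mathfrak v$ the two meanings of $u^n$ agree. Square brackets are reserved for $\mathfrak g$.

For each $x\in\mathfrak g_0$ there is a unique $\nu_*(x)\in S^2(\mathfrak v)$ such that

$$\nu_*(x)\,z-z\,\nu_*(x)=\nu(x)z\qquad(z\in\mathfrak v),\tag{0.2}$$

and $\nu_*$ extends to an algebra homomorphism $U(\mathfrak g_0)\to W(\mathfrak v)$. Both facts are proved in §2.2. If $\{x_i\}$ is an orthonormal basis of $\mathfrak g_0$, the image of the Casimir element is

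$$C=\nu_*(Cas_{\mathfrak g_0})=\sum_i\nu_*(x_i)^2 .$$

Let $\nu_*^t:S^2(\mathfrak v)\to\mathfrak g_0$ be the transpose of $\nu_*$, where $S^2(\mathfrak v)$ carries the symmetric form

$$(y\cdot y',\,u\cdot u')=(y,u)(y',u')+(y,u')(y',u).\tag{0.3}$$

Our purpose is to give a short proof of the main theorem of [Kos2].

**Theorem 0.1** (Kostant). *One always has $C\in S^4(\mathfrak v)+\mathbb C$. The pair $(\nu,B_{\mathfrak g})$ is of super Lie type exactly when $C$ is a constant, or equivalently when its component in $S^4(\mathfrak v)$ is zero. There is then only one Lie superalgebra structure as in §0.1, and it satisfies*

$$[y,y']=2\,\nu_*^t(y\cdot y')\qquad(y,y'\in\mathfrak v).\tag{0.4}$$

The idea is to read $C$ as a polynomial function on $\mathfrak v$. A single commutator shows that its gradient at $y$ is $\frac14[[y,y],y]$. So $C$ is constant precisely when the odd Jacobi identity holds.

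**0.3.** Kostant's proof, modelled on the Clifford algebra case [Kos1], has two separate parts. First, an anti-automorphism of order 4 shows that $C$ has no quadratic component. Second, three contractions and a non-singular pairing on $S^4(\mathfrak v)$ match the quartic component with the Jacobi identity. Kang and Chen [KC] generalize the theorem, again using an anti-automorphism and three contractions.

The second part can also be phrased as the vanishing of the square of the moment map. This is the "fundamental identity" of Gaiotto and Witten [GW], and it is the form in which Meyer [Mey] extends the criterion to colour Lie algebras; see also [CDM, Proposition 3.6]. That condition concerns only the leading term of $C$. To pass from it to Theorem 0.1 one must still dispose of the quadratic term.

The proof below replaces both parts by the one identity (2.5), which is obtained without splitting $C$ into components. It needs no anti-automorphism, no expansion of a product of two quadratic elements, no repeated contraction and no pairing on $S^4(\mathfrak v)$. The inclusion $C\in S^4(\mathfrak v)+\mathbb C$, a prerequisite in Kostant's argument, comes out as a consequence.

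The ingredients are not new. Proposition 1.1 is the usual first reduction. It is in [Kos2], and in the form with $[[y,y],y]$ it is in [MFMR]. Lemma 2.1 is classical, and applying the Leibniz rule to $C$ is also Kostant's starting point. The commutative counterpart of (2.5) is the familiar formula for the gradient of the square of a moment map (compare [Kir]). What is added here is the observation that this formula holds for $C$ itself, with no correction terms, and that it gives the whole criterion at once.

## 1. The bracket on $\mathfrak g$

**1.1.** By a *bracket* we mean a bilinear operation on $\mathfrak g$ that respects the grading, satisfies $[a,b]=-(-1)^{|a||b|}[b,a]$, and extends both the bracket of $\mathfrak g_0$ and the action $\nu$. To choose a bracket is thus to choose a symmetric bilinear map $\mathfrak v\times\mathfrak v\to\mathfrak g_0$. Invariance of $B_{\mathfrak g}$ means that

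$$([a,b],c)=(a,[b,c]).\tag{1.1}$$

The Jacobi identity is the vanishing, for homogeneous $a,b,c$, of the cyclic sum

$$J(a,b,c)=(-1)^{|a||c|}[a,[b,c]]+(-1)^{|b||a|}[b,[c,a]]+(-1)^{|c||b|}[c,[a,b]].$$

From now on $x,x'$ denote elements of $\mathfrak g_0$, and $u,v,y,z$ denote elements of $\mathfrak v$.

**Proposition 1.1.** *Exactly one bracket leaves $B_{\mathfrak g}$ invariant. It is defined by*

$$(x,[y,z])=([x,y],z).\tag{1.2}$$

*It satisfies the Jacobi identity if and only if $[[y,y],y]=0$ for all $y\in\mathfrak v$.*

**Proof.** Equation (1.2) is a case of (1.1), and it determines $[y,z]$ because the form on $\mathfrak g_0$ is non-singular. Since $\nu(x)\in\mathfrak{sp}(\mathfrak v)$,

$$([x,y],z)=-(y,[x,z])=([x,z],y).\tag{1.3}$$

So $[y,z]$ is symmetric, and (1.2) defines a bracket. Equations (1.2) and (1.3) give (1.1) for the triples $(x,y,z)$, $(y,x,z)$ and $(y,z,x)$. For three even entries (1.1) is a hypothesis, and in the other cases both sides are zero by parity.

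Suppose that one argument of $J$ is even. By cyclic symmetry we may put it first, and

$$J(x,b,c)=[x,[b,c]]-[[x,b],c]-[b,[x,c]].$$

If $b$ or $c$ is even, this is zero because $\mathfrak g_0$ is a Lie algebra and $\nu$ is a representation. If both are odd, it is zero because, for every $x'$,

$$\begin{aligned}(x',[x,[y,z]])&=([[x',x],y],z)\\&=([x',[x,y]],z)+([x',y],[x,z])\\&=(x',\,[[x,y],z]+[y,[x,z]]).\end{aligned}$$

Finally, on three odd arguments $J$ is trilinear and symmetric. By polarization it vanishes there if and only if $J(y,y,y)=3[[y,y],y]$ vanishes for all $y$. QED

We give $\mathfrak g$ this bracket, whether or not it satisfies the Jacobi identity.

## 2. The Weyl algebra and the proof of the criterion

**2.1.** Regard $u\in\mathfrak v$ as the linear function $u(y)=(y,u)$ on $\mathfrak v$. Then $W(\mathfrak v)=S(\mathfrak v)$ is the space of polynomial functions on $\mathfrak v$, and $f\cdot g$ is the pointwise product. Let $\partial_z$ be the derivative in the direction $z$.

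**Lemma 2.1.** *For $z\in\mathfrak v$ and $f\in W(\mathfrak v)$,*

$$zf-fz=2\,\partial_zf,\qquad zf+fz=2\,z\cdot f.\tag{2.1}$$

**Proof.** Powers of vectors span $S(\mathfrak v)$, so we may take $f=u^n$. The elements

$$zu^n,\quad uzu^{n-1},\quad\ldots,\quad u^nz$$

form an arithmetic progression, since each minus the next is $2(z,u)u^{n-1}$. The first minus the last is therefore $2n(z,u)u^{n-1}=2\,\partial_zu^n$. The first plus the last is twice the mean of the progression, and that mean is $z\cdot u^n$ by (0.1). QED

By the first formula, $\partial_z$ is a derivation of the Weyl product. If $w\in S^2(\mathfrak v)$, then $\partial_zw\in\mathfrak v$, so the second formula gives

$$\partial_z(w^2)=(\partial_zw)\,w+w\,(\partial_zw)=2\,w\cdot\partial_zw.\tag{2.2}$$

Thus the Weyl square of a quadratic element obeys the ordinary chain rule.

**2.2.** By (2.1), condition (0.2) says that $\partial_z\nu_*(x)=-\frac12[x,z]$. By (1.3) and (1.2), this means that for all $y$ and $z$

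$$(\partial_z\nu_*(x))(y)=\tfrac12\,(x,[y,z]).\tag{2.3}$$

The right side is symmetric in $y$ and $z$. Hence (2.3) has exactly one solution in $S^2(\mathfrak v)$, namely

$$\nu_*(x)(y)=\tfrac14\,(x,[y,y]).\tag{2.4}$$

Commutation with $\nu_*(x)$ sends $u^2$ to $2\,u\cdot[x,u]$, so it preserves $S^2(\mathfrak v)$. The commutator of $\nu_*(x)$ and $\nu_*(x')$ is therefore an element of $S^2(\mathfrak v)$ satisfying (0.2) for $[x,x']$, and so it equals $\nu_*([x,x'])$. This proves the two facts about $\nu_*$ stated in §0.2.

**2.3.** We can now compute the gradient of $C$.

**Theorem 2.2.** *For every pair $(\nu,B_{\mathfrak g})$ and all $y,z\in\mathfrak v$,*

$$(\partial_zC)(y)=\tfrac14\,([[y,y],y],\,z).\tag{2.5}$$

**Proof.** Apply (2.2) to each $\nu_*(x_i)$ and substitute (2.3) and (2.4):

$$(\partial_zC)(y)=\tfrac14\sum_i(x_i,[y,y])\,(x_i,[y,z])=\tfrac14\,([y,y],[y,z]).$$

Now use (1.2) with $x=[y,y]$. QED

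**Proof of Theorem 0.1.** A polynomial is constant exactly when all its first derivatives vanish. By (2.5) and the non-singularity of the form on $\mathfrak v$, the element $C$ is therefore constant if and only if $[[y,y],y]=0$ for all $y$. By Proposition 1.1 this holds if and only if $(\nu,B_{\mathfrak g})$ is of super Lie type, and the structure is then unique.

For any pair, (2.5) shows that every first derivative of $C$ is a homogeneous cubic. Hence $C\in S^4(\mathfrak v)+\mathbb C$.

Lastly, (0.3) gives $(w,y\cdot y)=2\,w(y)$ for $w\in S^2(\mathfrak v)$. So (2.4) reads $(x,[y,y])=2(\nu_*(x),y\cdot y)$ for all $x$. That is, $[y,y]=2\nu_*^t(y\cdot y)$, and polarizing gives (0.4). QED
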